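\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\dv}{\operatorname{div}}

\title{Spots, Fronts and the Normal Current Density\\ in Gas Ionization with Secondary Emission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Morrow model of an ionized gas between two infinite parallel plates, allowing the densities to vary along the plates. The gap width lies in an explicit range that contains the Paschen minimum, and the sparking voltage is large compared with the electron temperature. We prove that there is a normal voltage $V_n$, below the sparking voltage, at which an ionized and a non-ionized region coexist in a steady state. Every voltage between these two supports a steady spot with finite total current. There is a family of spots along which the current tends to infinity, the voltage tends to $V_n$, the current density inside the spot tends to a constant, and the area grows in proportion to the current. This is the law of normal current density. The normal state is computed to leading order, and it is not the state of least voltage.
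\end{abstract}

\begin{description}
\item[{\it Keywords:}] gas discharge; secondary emission; normal current density; cathode spot; ionization front
\item[{\it 2020 Mathematics Subject Classification:}] 35B36; 35B25; 35C07; 35M32; 82D10.
\end{description}

\section{Introduction}

When a gas between two large plates carries a moderate direct current, the discharge usually does not cover the cathode. It occupies a spot. If the current is raised, the voltage and the current density in the spot hardly change, and the spot grows instead. This behavior has been known for more than a century and is called the {\it law of normal current density} \cite[Chapter 8]{Ra}. The steady states that Strauss and Suzuki \cite{SS2} obtained by global bifurcation are constant along the plates, so they cannot display it. In this paper we deduce the law from the same equations, posed in three dimensions, for an explicit range of the parameters.

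The gas fills the slab $0<x<L$, $y=(y_1,y_2)\in\R^2$. The ion density $\rho_i$, the electron density $\rho_e$ and the potential $-\Phi$ satisfy
\begin{subequations}\label{model}
\begin{gather}
\pa_t\rho_i+k_i\nabla\cdot(\rho_i\nabla\Phi)=k_ea|\nabla\Phi|e^{-b/|\nabla\Phi|}\rho_e,\\
\pa_t\rho_e-k_e\nabla\cdot(\rho_e\nabla\Phi+\nabla\rho_e)=k_ea|\nabla\Phi|e^{-b/|\nabla\Phi|}\rho_e,\\
\Delta\Phi=\rho_i-\rho_e .
\end{gather}
On the anode and the cathode we impose
\begin{gather}
\rho_i=\rho_e=\Phi=0\quad\text{at }x=0,\\
\Phi=V_c,\qquad k_e(\rho_e\pa_x\Phi+\pa_x\rho_e)=\gamma k_i\rho_i\pa_x\Phi\quad\text{at }x=L .
\end{gather}
\end{subequations}
All the constants are positive, and $\gamma$ is the coefficient of secondary emission. The current density on the cathode and the total current are
\[
J(y)=(1+\gamma)k_i(\rho_i\pa_x\Phi)(L,y),\qquad I=\int_{\R^2}J\,dy .
\]

The {\it trivial solution} is $\rho_i=\rho_e=0$, $\Phi=V_cx/L$. A {\it planar state} is a steady solution independent of $y$. The {\it sparking voltage} $V_c^\dagger$ is the least voltage at which the planar problem, linearized at the trivial solution, has a nonzero solution. All our solutions are classical, and we call one {\it positive} if $\rho_i,\rho_e>0$ for $0<x\le L$.

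A {\it spot} is a positive steady solution that depends only on $x$ and $|y|$ and tends to the trivial solution as $|y|\to\infty$, with exponentially decaying densities. A {\it front} of speed $S$ is a positive solution that depends only on $x$ and $y_1-St$, and tends to a positive planar state as $y_1-St\to-\infty$ and to the trivial solution as $y_1-St\to+\infty$. All these limits are uniform in $x$.

We assume $aL>\ell$ and use the parameters
\[
\ell=\log\Big(1+\frac1\gamma\Big),\qquad \beta=\log\frac{aL}{\ell},\qquad \mu=\frac{k_i}{k_e},\qquad V_P=\frac{bL}{\beta}.
\]
Here $V_P$ is the breakdown voltage given by Paschen's law. As a function of $L$ it is smallest at $\beta=1$. We will fix $a,L,\gamma,k_i,k_e$ and take $b$ large. Since the unit of voltage in \eqref{model} is the electron temperature, this means that $V_P$ is large compared with that temperature. Define $\psi_0$ on $[0,1]$ by $\psi_0'=1-(1+\mu)e^{-\ell x}$ and $\int_0^1\psi_0=0$, and put
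\begin{equation}\label{consts}
c_0=\frac1\ell\int_0^1(1-e^{-\ell x})\,dx,\quad c_1=\psi_0(1)-\beta\psi_0(0),\quad c_2=\frac{\beta(2-\beta)}2\int_0^1\psi_0^2\,dx .
\end{equation}
We need $c_1>0$. This holds whenever $\gamma\le1$ and $k_i\le k_e/5$; see Appendix B.

\begin{thm}\label{main}
Let $0<\beta<2$ and $c_1>0$. For every sufficiently large $b$ the sparking voltage exists, and there are a normal voltage $V_n<V_c^\dagger$ and a normal current density $J_n>0$ with the following properties.
\begin{enumerate}[(i)]
\item At the voltage $V_n$ there is a front $\Psi_*=(\rho_i,\rho_e,\Phi)$ of speed zero. Its planar limit has current density $J_n$.
\item At every voltage $V_c\in(V_n,V_c^\dagger)$ there is a spot.
\item There is a one-parameter family of spots $\Psi_R$, defined for all large $R$, along which $V_c$ and $I$ are continuous. As $R\to\infty$,
\[
V_c\to V_n,\qquad \frac{I}{\pi R^2}\to J_n,\qquad \sup_{x,y}\big|\Psi_R(x,y)-\Psi_*(x,|y|-R)\big|\to0,
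\]
and $J(y)\to J_n$ as $R-|y|\to\infty$. In particular, every sufficiently large current is carried by a spot.
\item As $b\to\infty$,
\[
V_c^\dagger-V_n=\frac{2c_1^2}{9c_2\,bL}\big(1+O(b^{-1/2})\big),\qquad
J_n=\frac{2c_1}{3c_2}\,\frac{k_iV_P}{L^3}\big(1+O(b^{-1/2})\big).
\]
\end{enumerate}
If $\beta\ge2$ and $c_1>0$, then for large $b$ there is still a spot at every voltage in some interval with right endpoint $V_c^\dagger$.
\end{thm}

The limit in (iii) is taken for a fixed gas and a fixed gap. The next theorem explains how the normal state is selected. The classical theory of von Engel and Steenbeck places it at the minimum of the planar current--voltage curve. For \eqref{model} this rule is false. Instead, $V_n$ is the voltage at which the ionized region neither advances nor retreats.

\begin{thm}\label{main2}
Let $0<\beta<2$ and $c_1>0$.
\begin{enumerate}[(i)]
\item For large $b$ an arc of positive planar states issues from the trivial solution at $V_c^\dagger$ and passes through the planar limit of $\Psi_*$. Let $V_{\min}$ be the least voltage on this arc and $J_{\min}$ the current density at any point where it is attained. Then, as $b\to\infty$,
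\[
\frac{V_c^\dagger-V_n}{V_c^\dagger-V_{\min}}\to\frac89,\qquad \frac{J_n}{J_{\min}}\to\frac43 .
\]
\item Let $0<\vartheta<1/9$ and let $b$ be large in terms of $\vartheta$. Then there is a front at every voltage with $\vartheta\le(V_c^\dagger-V_c)/(V_c^\dagger-V_{\min})\le1-\vartheta$. Its speed is a continuous, strictly increasing function of $V_c$ that vanishes at $V_n$.
\end{enumerate}
\end{thm}

In these solutions the space charge changes the field by a relative amount $O(1/V_P)$, so the ionized phase does not have a fully developed cathode fall. For $\beta>2$ we expect a normal state of large amplitude, and our method does not reach it. We do not study stability.

Section 2 introduces the scaling. In Section 3 we reduce \eqref{model} exactly to one nonlocal equation on $\R^2$, which is a small perturbation of a bistable reaction--diffusion equation. The reduction has to cope with a boundary layer at the anode and a loss of derivatives in the ion equation. It also relies on a cancellation between the sideways drifts of the two species. Section 4 solves the reduced equation with bounds that are uniform in the radius of the spot. Section 5 proves positivity and decay, and Section 6 lets the radius tend to infinity. The appendices treat the sparking voltage and the sign of $c_1$.

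\section{History and Notation}

The model goes back to Morrow \cite{Mo}, and Degond and Lucquin-Desreux \cite{DL} derived it by asymptotic analysis. Suzuki and Tani proved local solvability \cite{ST1} and found the threshold of stability without secondary emission \cite{ST2}. Strauss and Suzuki constructed global curves of planar states without \cite{SS1} and with \cite{SS2} secondary emission, and later treated annular regions \cite{SS3,SS4}. For a related model with ion diffusion on bounded domains, He and Xie \cite{HX} and He \cite{He} proved results on existence, bifurcation and stability. We know of no earlier proof that such a model has a localized discharge between uniform plates, or a steady state in which two phases coexist.

In physics the subject is well developed. Normal discharges were simulated by Kolobov and Fiala \cite{KF}, and steady spots were computed by Almeida, Benilov and Faria \cite{ABF}. The view of the normal discharge as a coexistence of phases, and the criticism of the minimum rule, are explained in Benilov's review \cite{Be}. A formal reaction--diffusion description of a discharge near breakdown was given by Amiranashvili, Gurevich and Purwins \cite{AGP}. \v Sija\v ci\'c and Ebert \cite{SE} expanded the planar characteristic without diffusion, and the change of sign of $c_2$ at $\beta=2$ appears in their work. The term with $c_1$ is an effect of electron diffusion. For the local equation that arises in our limit, solutions of large radius were analyzed by Lewin and Rota Nodari \cite{LR}.

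We now scale the problem. Let $\ve=1/V_P$, let $\delta>0$ be an amplitude parameter, and put $\eta=\delta\ve$. Except for the spots of Lemma \ref{small}, we will take $\delta=1$. We measure $x$ in units of $L$ and $y$ in units of $L\eta^{-1/2}$, and write
\[
\rho_i=\delta L^{-2}p,\qquad \rho_e=\delta\mu L^{-2}n,\qquad \Phi=V_P\la x+\delta\vp,\qquad S=k_iL^{-1}\eta^{1/2}s .
\]
From now on $\nabla$, $\dv$ and $\Delta$ act only on $y$, and $\pa_1=\pa_{y_1}$. Let
\[
\alpha(E)=\ell e^{\beta(1-1/E)},\qquad h(E)=E\alpha(E),
\]
so that $\alpha(1)=\ell$, $\alpha'(1)=\ell\beta$ and $\alpha''(1)=-\ell\beta(2-\beta)$. Solutions that are steady in the frame moving with speed $S$ satisfy
\begin{subequations}\label{sys}
\begin{gather}
\ve\pa_xn+En=j,\label{sa}\\
\pa_xj+Hn+\ve\eta T_e[n]=0,\label{sb}\\
\pa_x(Ep)-Hn+\ve\eta T_i[p]=0,\label{sc}\\
\pa_x^2\vp+\eta\Delta\vp=p-\mu n,\label{sd}\\
n=p=\vp=0\ \text{ at }x=0,\qquad \vp=0,\ \ j=\gamma Ep\ \text{ at }x=1,\label{se}
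\end{gather}
\end{subequations}
where
\begin{gather*}
\psi=\pa_x\vp,\qquad E=\la+\eta\psi,\qquad H=h\big((E^2+\eta^3|\nabla\vp|^2)^{1/2}\big),\\
T_e[n]=\Delta n+\delta\dv(n\nabla\vp)+\mu s\,\pa_1n,\qquad T_i[p]=\delta\dv(p\nabla\vp)-s\,\pa_1p .
\end{gather*}

Appendix A shows that $V_c^\dagger=V_P\la_0$ with $\la_0=1+O(\ve)$. We write $h_0=h(\la_0)$. The linearized planar problem
\begin{equation}\label{kernel}
\ve\pa_xn^0+\la_0n^0=j^0,\quad -\pa_xj^0=\la_0\pa_xp^0=h_0n^0,\quad j^0(1)=\gamma\la_0p^0(1)
\end{equation}
has a solution with $n^0(0)=p^0(0)=0$, $j^0(0)=1$ and $n^0\ge0$. Uniformly on $[0,1]$,
\begin{equation}\label{kernel2}
n^0=e^{-\ell x}-e^{-x/\ve}+O(\ve),\quad j^0=e^{-\ell x}+O(\ve),\quad p^0=1-e^{-\ell x}+O(\ve).
\end{equation}
We describe the voltage by a number $v$ through
\begin{equation}\label{volt}
\la=\la_0+\ve\eta v/\beta,\qquad\text{that is,}\qquad V_c=V_c^\dagger+\frac{\delta v}{bL}.
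\end{equation}

For non-integer $r>0$ let $C^r$ be the H\"older space on $\R^2$, and let $\cC^r=C^r(\R^2;C[0,1])$ with the norm $\|f\|_r=\sup_x\|f(x,\cdot)\|_{C^r}$. These spaces are algebras, and their closed balls are complete in every lower norm. We fix a large number $M$, assume $\delta\le M$, and define
\[
\cD_M=\{(U,v,s)\in C^{7/2}\times\R^2;\ \|U\|_{7/2}+|v|+|s|\le M\}.
\]
Constants $C,c>0$ may depend on $M$ but never on $\ve$ or $\delta$, and $\ve$ is small in terms of $M$.

The ion equation forces us to prove bounds in one norm and contraction in a lower one. The following notation does both at once. Suppose that $F$ depends on the arguments $(U,v,s)$, or on these together with $(n,p)$. For $r\in\{\frac32,\frac52,\frac72\}$ we write $F=O_r(\tau)$ if
\[
\|F\|_r\le C\tau,\qquad \|F-\tilde F\|_{r-1}\le C\tau\,d .
\]
Here $\tilde F$ belongs to a second set of arguments, and $d$ is the sum of the $\|\cdot\|_{5/2}$-distances between the two sets. These symbols obey the usual rules for sums, products and compositions with smooth functions. A $y$-derivative lowers $r$ by one.

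\section{Reduction}

In this section $\beta>0$ is arbitrary. We use the following case of Amann's multiplier theorem \cite[Theorem 6.2]{Am}, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\begin{thm}[\cite{Am}]\label{mult}
Let $Y_1,Y_2$ be Banach spaces and $k$ an integer. Let $\mathsf M(\xi):Y_1\to Y_2$ be bounded linear operators, smooth in $\xi\in\R^2$, with $\|\pa^\iota\mathsf M(\xi)\|\le K\langle\xi\rangle^{-k-|\iota|}$ for $|\iota|\le3$. If $r$ and $r+k$ are positive non-integers, then the Fourier multiplier $\mathsf M$ maps $C^r(\R^2;Y_1)$ to $C^{r+k}(\R^2;Y_2)$ with norm at most $CK$.
\end{thm}

Each dyadic piece of such a multiplier is a convolution with an integrable kernel. So the multiplier also preserves locally uniform convergence of bounded sequences.

\begin{lem}\label{poisson}
The solution of $\pa_x^2\vp+\eta\Delta\vp=f$ that vanishes at $x=0,1$ satisfies
\[
\|\vp\|_r+\|\pa_x\vp\|_r+\|\pa_x^2\vp\|_r+\eta^{1/2}\|\vp\|_{r+1}+\eta\|\vp\|_{r+2}\le C\|f\|_r .
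\]
\end{lem}
\begin{proof}
For $\kappa\ge0$ the Dirichlet inverse of $\pa_x^2-\kappa$ on $C[0,1]$ has norm at most $C/(1+\kappa)$, by the maximum principle. Its derivative in $\kappa$ is its square. Apply Theorem \ref{mult} with $\kappa=\eta|\xi|^2$ and $k=0,1,2$. The equation then bounds $\pa_x^2\vp$, and $\pa_x\vp$ has mean zero.
\end{proof}

The next lemma concerns the linear problem
\begin{equation}\label{lin}
\begin{gathered}
\ve\pa_xm+\la_0m-\hat\jmath=f_1,\qquad \pa_x\hat\jmath+h_0m+\ve\eta\Delta m=f_2+\hat\sigma(y)n^0(x),\\
m(0,y)=0,\qquad \hat\jmath(1,y)=g(y),\qquad \int_0^1m\,dx=0
\end{gathered}
\end{equation}
for the unknowns $(m,\hat\jmath,\hat\sigma)$.

\begin{lem}\label{electron}
Problem \eqref{lin} is solved by a Fourier multiplier, and
\[
\|m\|_r+\ve\eta^{1/2}\|m\|_{r+1}\le C(\|f_1\|_r+\|f_2\|_r+\|g\|_r).
\]
If $r>2$, then $\hat\jmath$ and $\hat\sigma$ are continuous and \eqref{lin} holds pointwise.
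\end{lem}
\begin{proof}
Replace $\ve\eta\Delta$ by $-\kappa\le0$, and let $|\cdot|$ denote the norm of $C[0,1]$. First we omit $\hat\sigma$ and the integral condition. Put
\[
\nu=\tfrac12\Big(\la_0+\sqrt{\la_0^2+4\ve(\kappa-h_0)}\Big),\qquad \theta=(\kappa-h_0)/\nu .
\]
Then $\nu=\la_0+\ve\theta$ is comparable to $(1+\ve\kappa)^{1/2}$. Moreover $\theta\ge-C$, $|\ve\theta|\le\nu$ and $\nu(1+|\theta|)\ge c(1+\kappa)$. With $Z=\hat\jmath+\ve\theta m$ the problem becomes
\[
Z'=\theta Z+f_2+\theta f_1,\quad Z(1)=g+\ve\theta m(1),\qquad \ve m'+\nu m=Z+f_1,\quad m(0)=0 .
\]
Given $Z(1)$, we integrate the first equation backward and the second one forward. This gives $m=Z(1)m_1+m_2$, where
\[
|m_1|\le\frac C\nu,\qquad 0<m_1(1)\le\frac1{\la_0+2\ve\theta},\qquad |m_2|\le\frac C\nu\Big(|f_1|+\frac{|f_2|}{1+|\theta|}\Big).
\]
Since $\ve\theta m_1(1)\le\frac12$, the condition at $x=1$ determines $Z(1)$, with $|Z(1)|\le2|g|+2\nu|m_2|$. Hence there is a unique solution, and
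\begin{equation}\label{res}
|m|\le C(1+\ve\kappa)^{-1/2}(|f_1|+|g|)+C(1+\kappa)^{-1}|f_2| .
\end{equation}

Let $m_*$ be the solution for $f_1=g=0$ and $f_2=-n^0$. It satisfies
\[
\ve m_*''+\la_0m_*'+(h_0-\kappa)m_*=-n^0,\qquad m_*(0)=\ve m_*'(1)+\la_0m_*(1)=0 .
\]
The function $e^{-2\ell x}$ is a positive strict supersolution of this boundary value problem with zero right side. So the maximum principle applies and $m_*\ge0$. Testing the equation with a fixed nonnegative bump function in $(0,1)$ gives $\int_0^1m_*\ge c/(1+\kappa)$, while $|m_*|\le C/(1+\kappa)$ by \eqref{res}. We can therefore enforce $\int_0^1m=0$ by subtracting a unique multiple $\hat\sigma m_*$. The bound \eqref{res} persists, and $|\hat\sigma|+|\hat\jmath|$ is at most $C(1+\kappa)$ times the size of the data.

The $\kappa$-derivative of $(m,\hat\jmath,\hat\sigma)$ solves the same problem with data $(f_1,f_2,g)=(0,m,0)$. By \eqref{res}, each $\kappa$-derivative thus gains a factor $(1+\kappa)^{-1}$. Now put $\kappa=\ve\eta|\xi|^2$ and note that
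\[
(1+\ve\kappa)^{-1/2}\le\min\{1,\ \ve^{-1}\eta^{-1/2}\langle\xi\rangle^{-1}\}.
\]
Theorem \ref{mult} applies to $m$ with $k=0,1$, and to $\hat\jmath,\hat\sigma$ with $k=-2$.
\end{proof}

We now prescribe the amplitude $U(y)$ of the electron density. In exchange we replace \eqref{sb} by
\begin{equation}\label{mod}
\pa_xj+Hn+\ve\eta T_e[n]=\sigma(y)\,n^0(x),
\end{equation}
with an unknown function $\sigma$. We call the result the {\it modified problem}.

\begin{lem}\label{fixed}
For each $(U,v,s)\in\cD_M$ the modified problem has a solution with $\int_0^1n\,dx=U\int_0^1n^0dx$ and
\begin{gather}
n=Un^0+O_{7/2}(\ve^{1/2}),\qquad p=O_{7/2}(1),\label{est1}\\
p=Up^0+O_{5/2}(\ve^{1/2}),\qquad \psi=U\psi_0+O_{5/2}(\ve^{1/2}).\label{est2}
\end{gather}
The construction commutes with translations in $y$, and with rotations if $s=0$.
\end{lem}
\begin{proof}
We define a map $(n,p)\mapsto(\bar n,\bar p)$ on the set $\|n\|_{7/2}\le M_1$, $\|p\|_{7/2}\le M_2$. Here $M_1=2M+1$, and $M_2$ is chosen below.

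Solve \eqref{sd} for $\vp$. By Lemma \ref{poisson},
\begin{equation}\label{phi}
\vp,\ \ \psi,\ \ \pa_x\psi,\ \ \eta^{1/2}\nabla\vp,\ \ \eta\Delta\vp\ =\ O_{7/2}(1).
\end{equation}
Hence $E-\la_0$ and $H-h_0$ are $O_{7/2}(\eta)$, and $H-h(E)=O_{5/2}(\eta^3)$. Next solve \eqref{lin} with
\begin{gather*}
f_1=-(E-\la_0)n,\qquad f_2=-(H-h_0)n-\ve\eta(T_e[n]-\Delta n),\\
g=\gamma\int_0^1\{(H-h_0)n-\ve\eta T_i[p]\}\,dx,
\end{gather*}
and put $\bar n=Un^0+m$. In these data the terms that contain a $y$-derivative of $n$ or $p$ are $O_{5/2}(\ve\eta)$. All the other terms, including $\eta^2n\Delta\vp$ and $\eta^2p\Delta\vp$, are $O_{7/2}(\eta)$. Applying Lemma \ref{electron} to the two groups separately, we obtain
\begin{equation}\label{msmall}
m=O_{7/2}(\eta^{1/2}).
\end{equation}

Finally let $\bar p$ solve the transport equation
\begin{equation}\label{trans}
\pa_x\bar p+\mathbf u\cdot\nabla\bar p=E^{-1}\{H\bar n-\eta(p-\mu n)p\},\qquad \bar p(0,y)=0,
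\end{equation}
where $\mathbf u=E^{-1}(\eta^2\nabla\vp-\ve\eta(s,0))=O_{7/2}(\ve)$. Integration along characteristics bounds the solution of such an equation in $\cC^r$, $r=\frac52,\frac72$, by an absolute constant $C_0$ times the norm of the right side. We choose $M_2=C_0(2\ell M_1+1)$. Since $H/E=\ell+O_{7/2}(\ve)$, the map preserves our set for small $\ve$.

Now take two sets of arguments. The difference of the two solutions of \eqref{trans} solves a transport equation with the extra source $-(\mathbf u-\tilde{\mathbf u})\cdot\nabla\tilde{\bar p}$, whose $\cC^{5/2}$ norm is at most $C\ve d$. Together with \eqref{msmall} this gives
\[
\|\bar n-\tilde{\bar n}\|_{5/2}+\|\bar p-\tilde{\bar p}\|_{5/2}\le C\|U-\tilde U\|_{5/2}+C\ve^{1/2}d .
\]
So the map is a contraction in $\cC^{5/2}$, and its fixed point is Lipschitz in $(U,v,s)$ in that norm. This proves \eqref{est1}. The symmetry statement follows from the uniqueness of the fixed point.

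At the fixed point put $j=Uj^0+\hat\jmath$ and $\sigma=\hat\sigma+\ve\eta\Delta U$. Then \eqref{kernel} and \eqref{lin} give \eqref{sa} and \eqref{mod}. In view of \eqref{sd}, equation \eqref{trans} is the same as \eqref{sc}. Because $\int_0^1m=0$ and $j^0(1)=\gamma h_0\int_0^1n^0$, we have
\[
j(1)=\gamma\int_0^1(Hn-\ve\eta T_i[p])\,dx=\gamma(Ep)(1).
\]
So all the boundary conditions hold.

By \eqref{trans}, $\pa_xp=U\pa_xp^0+O_{5/2}(\ve^{1/2})$. By \eqref{phi}, $\eta\Delta\vp=O_{5/2}(\eta^{1/2})$, whence $\pa_x\psi=U(p^0-\mu n^0)+O_{5/2}(\ve^{1/2})$. Now \eqref{est2} follows from \eqref{kernel2} and $\int_0^1\psi\,dx=0$.
\end{proof}

It remains to find out when $\sigma$ vanishes. For this purpose we measure the multiplication of electrons along each line $y=\text{const}$. Define $w$, $B$ and $\Gamma$ by
\begin{equation}\label{ric}
\ve\pa_xw=1-Ew+\ve Hw^2,\quad w(0,y)=0,\qquad B=\int_0^xHw\,dx',\quad \Gamma=B|_{x=1}.
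\end{equation}
Let $w^0$ be the solution for $E=\la_0$ and $H=h_0$. By Appendix A, the corresponding $\Gamma$ equals $\ell$, and $w^0=1-e^{-x/\ve}+O(\ve)$. We set
\[
G(u,v)=v+c_1u-\delta c_2u^2 .
\]

\begin{lem}\label{gain}
We have $w=O_{3/2}(1)$, $B=\ell x+O_{3/2}(\ve)$ and
\begin{equation}\label{Gam}
\Gamma-\ell=\ell\ve\eta\,\{G(U,v)+O_{3/2}(\ve^{1/2})\}.
\end{equation}
\end{lem}
\begin{proof}
In this proof $O$ stands for $O_{3/2}$. The operator
\[
\cK f(x)=\ve^{-1}\int_0^xe^{-(x-x')/\ve}f(x')\,dx'
\]
has norm at most one on each $\cC^r$. The equation $w=\cK[1-(E-1)w+\ve Hw^2]$ is solved by contraction, and $w=O(1)$. Subtracting the equation for $w^0$ gives
\[
w-w^0=\cK\big[-(E-\la_0)w+\ve(H-h_0)w^2+\{1-\la_0+\ve h_0(w+w^0)\}(w-w^0)\big].
\]
Thus $w-w^0=O(\eta)$, which proves the assertion about $B$. A second use of the equation gives $w-w^0=-\eta\cK[\psi w^0]+O(\ve\eta)$. Since $\cK\psi=\psi-\psi|_{x=0}e^{-x/\ve}-\ve\cK\pa_x\psi$, we obtain for each $x$
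\begin{equation}\label{wexp}
w-w^0=-\eta\psi+O\big(\ve\eta+\eta e^{-x/2\ve}\big).
\end{equation}

By \eqref{ric}, $Hw=\alpha(E)\{1-\ve\pa_xw+\ve h(E)w^2\}+O(\eta^3)$. An integration by parts yields
\begin{multline*}
\Gamma=\int_0^1\alpha(E)\,dx-\ve\,\alpha(E)w\big|_{x=1}+\ve\eta\int_0^1\alpha'(E)\,w\,\pa_x\psi\,dx\\
+\ve\int_0^1\alpha(E)h(E)w^2dx+O(\eta^3).
\end{multline*}
We subtract the same identity for $E=\la_0$, whose left side is $\ell$. We use $E-\la_0=\eta\psi+\ve\eta v/\beta$, $\int_0^1\psi=0$ and \eqref{wexp}. Up to errors $O(\ve^2\eta)$, the four terms contribute respectively
\begin{gather*}
\ve\eta\,\alpha'(1)\frac v\beta+\frac{\eta^2}2\alpha''(1)\int_0^1\psi^2dx,\qquad -\ve\eta\,\{\alpha'(1)-\alpha(1)\}\psi|_{x=1},\\
\ve\eta\,\alpha'(1)\{\psi|_{x=1}-\psi|_{x=0}\},\qquad \text{const}\cdot\ve\eta\int_0^1\psi\,dx=0 .
\end{gather*}
Their sum is
\[
\ell\ve\eta\Big\{v+\psi|_{x=1}-\beta\psi|_{x=0}-\delta\,\frac{\beta(2-\beta)}2\int_0^1\psi^2dx\Big\}.
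\]
Substituting \eqref{est2} and recalling \eqref{consts}, we arrive at \eqref{Gam}.
\end{proof}

\begin{thm}\label{reduction}
There is a map $\sF:\cD_M\to C^{3/2}$, with the symmetries stated in Lemma \ref{fixed}, such that $\sigma\equiv0$ if and only if $\sF(U,v,s)=0$. In that case $(n,p,\vp)$ is a classical solution of \eqref{sys}. Furthermore, $\sF=\sF_0+O_{3/2}(\ve^{1/2})$, where
\begin{equation}\label{F0}
\sF_0(U,v,s)=c_0\{\Delta U+(1+\mu)s\,\pa_1U\}+U\,G(U,v).
\end{equation}
\end{thm}
\begin{proof}
We abbreviate $T_e=T_e[n]$ and $T_i=T_i[p]$, both of which are $O_{3/2}(1)$. Put $F=\sigma n^0-\ve\eta T_e$ and $z=n-wj$. From \eqref{sa}, \eqref{mod} and \eqref{ric},
\[
\ve\pa_xz+(E-\ve Hw)z=-\ve wF,\qquad z(0,y)=0 .
\]
Inverting this by means of $\cK$, we get $z=\sigma z_1+z_2$, where $z_1=O_{3/2}(\ve)$ comes from $n^0$ and $z_2=O_{3/2}(\ve^2\eta)$ comes from $T_e$. We also have
\[
\pa_x(e^Bj)=e^B(F-Hz),\qquad \pa_x(j+Ep)=F-\ve\eta T_i .
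\]
Integrate both equations over $(0,1)$ and subtract. Since $j+Ep=e^\ell j$ at $x=1$, the result is
\begin{multline}\label{ident}
\sigma\int_0^1\{(e^B-1)n^0-e^BHz_1\}\,dx\\
=(e^\Gamma-e^\ell)\,j|_{x=1}+\ve\eta\int_0^1\{(e^B-1)T_e-T_i\}\,dx+\int_0^1e^BHz_2\,dx .
\end{multline}
The integral on the left is $\ell c_0+O(\ve)>0$. We define $\sF$ to be the right side divided by $\ell\ve\eta$.

We have $j|_{x=1}=\gamma(Ep)|_{x=1}=e^{-\ell}U+O_{3/2}(\ve^{1/2})$. By Lemma \ref{gain}, the first term of $\sF$ is therefore $UG(U,v)+O_{3/2}(\ve^{1/2})$. The last term is $O_{3/2}(\ve)$.

In the middle term we may replace $B$ by $\ell x$. By \eqref{kernel2}, \eqref{est1} and \eqref{est2},
\[
(e^{\ell x}-1)n=(1-e^{-\ell x})U+O_{7/2}(\ve^{1/2}),\qquad p=(1-e^{-\ell x})U+O_{5/2}(\ve^{1/2}).
\]
Hence the two sideways drifts cancel to leading order:
\[
\dv\big[\{(e^{\ell x}-1)n-p\}\nabla\vp\big]=O_{3/2}(\ve^{1/2}).
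\]
What is left of the integrand is $(1-e^{-\ell x})\{\Delta U+(1+\mu)s\,\pa_1U\}+O_{3/2}(\ve^{1/2})$. This proves the expansion of $\sF$.

If $\sigma=0$, then \eqref{sb} gives $j,\pa_xj\in\cC^{3/2}$. So $n$ and $\vp$ are $C^2$ and $p$ is $C^1$ up to the boundary.
\end{proof}

By the uniqueness of the fixed point, enlarging $M$ does not change $\sF$ where it was already defined, once $\ve$ is small. We always take $M$ large enough for the family of solutions under discussion.

\section{Fronts and Spots}

From now on $c_1>0$. We also assume $0<\beta<2$, so that $c_2>0$, except in the last sentence of Lemma \ref{small}.

Let $X^r$ denote either $C^r$, or its subspace of functions of $y_1$, or its subspace of radial functions. In the last case $s=0$. Consider an approximate solution $(U^0,v^0,s)\in\cD_{M-1}$ with $U^0\in X^{7/2}$, and put
\[
\tau=\|\sF_0(U^0,v^0,s)\|_{3/2},\qquad \sL=\pa_U\sF_0(U^0,v^0,s).
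\]
We will perturb it in one of two ways.
\begin{enumerate}[(a)]
\item {\it Fixed voltage.} We keep $v=v^0$ and let $A=\sL:X^{r+2}\to X^r$.
\item {\it Free voltage.} We allow $v$ to vary and require $U(y^0)=U^0(y^0)$ at a given point $y^0$. We let $A(W,\hat v)=(\sL W+\hat vU^0,\,W(y^0))$, acting from $X^{r+2}\times\R$ to $X^r\times\R$.
\end{enumerate}

\begin{lem}\label{pert}
Suppose that $A$ is invertible, with $\|A^{-1}\|\le K$ for $r=\frac12$ and $r=\frac32$. Then there are $d_0$ and $C$, depending only on $K$ and $M$, such that the following holds if $C(\tau+\ve^{1/2})\le d_0$. The equation $\sF=0$ has exactly one solution of type (a), respectively (b), within distance $d_0$ of $(U^0,v^0)$ in $X^{7/2}\times\R$. Its distance is at most $C(\tau+\ve^{1/2})$. The same is true of $\sF_0=0$, and the two solutions differ by at most $C\ve^{1/2}$ in $X^{5/2}\times\R$.
\end{lem}
\begin{proof}
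Write the equation for the increment $\mathcal W$ as
\begin{equation}\label{incr}
A\mathcal W=-\sF_0(U^0,v^0,s)+\mathcal N(\mathcal W)+O_{3/2}(\ve^{1/2}),
\end{equation}
where $\mathcal N$ is a polynomial without constant or linear terms. After applying $A^{-1}$, the right side maps the ball of radius $d_1\le1$ in the higher norm into the ball of radius $C(\tau+\ve^{1/2}+d_1^2)$. In the lower norm its Lipschitz constant is at most $C(d_1+\ve^{1/2})$. All the assertions follow from the contraction principle.
\end{proof}

In the next three lemmas $\delta=1$. Two points on the parabola $G(u,v)=0$ will be important:
\[
(U_m,v_m)=\Big(\frac{c_1}{2c_2},\,-\frac{c_1^2}{4c_2}\Big),\qquad (U_n,v_n)=\Big(\frac{2c_1}{3c_2},\,-\frac{2c_1^2}{9c_2}\Big).
\]

\begin{lem}\label{planar}
For each constant $U\in(0,2c_1/c_2]$ there is exactly one $v$ with $(U,v,0)\in\cD_M$ and $\sF=0$. It depends continuously on $U$, tends to $0$ as $U\to0$, and satisfies $v=c_2U^2-c_1U+O(\ve^{1/2})$. The corresponding planar state is positive.
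\end{lem}
\begin{proof}
For constant $U$ we have $T_e=T_i=z_2=0$, so $\sF=0$ means $(e^\Gamma-e^\ell)j(1)=0$. In that case $z=0$, whence $j=j(0)e^{-B}$ and $n=wj$. If $U>0$, then $\int_0^1n>0$, so $j$, $n$ and $p$ are positive for $x>0$. Thus the equation is equivalent to $\Gamma=\ell$. By \eqref{Gam}, this is solved for $v$ by contraction, continuously for $U\in[0,2c_1/c_2]$. At $U=0$ the solution is $v=0$.
\end{proof}

For $v\in(v_m,0)$ let $0<U_-<U_+$ be the roots of $G(\cdot,v)$. The equation $\sF_0=0$ has the well-known explicit solution
\[
Q(y_1)=\frac{U_+}{1+e^{ky_1}},\qquad k=U_+\sqrt{\frac{c_2}{2c_0}},\qquad (1+\mu)s=k\Big(1-\frac{2U_-}{U_+}\Big).
\]
The speed is a multiple of $U_+-2U_-$, so it has a positive derivative in $v$. It vanishes at $v=v_n$, where $U_+=U_n$. Let $v=v^0(s)$ be the inverse function.

\begin{lem}\label{front}
Let $s$ range over a compact interval in the domain of $v^0$. For small $\ve$ there is a solution $(U(y_1),v_\ve(s),s)$ of $\sF=0$ with $U(0)=Q(0)$ and
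\[
\|U-Q\|_{7/2}+|v_\ve(s)-v^0(s)|\le C\ve^{1/2}.
\]
It is unique in the sense of Lemma \ref{pert}. The function $v_\ve$ is continuous and strictly increasing.
\end{lem}
\begin{proof}
We use (b) with $U^0=Q$ and $y^0=0$. The coefficient of order zero in $\sL$ has negative limits at $\pm\infty$. So $\sL$ is a compact perturbation of an operator with a strictly negative coefficient, which is invertible. Thus $A$ is Fredholm of index zero.

Let $A(W,\hat v)=0$, and put $\tilde s=(1+\mu)s$. We have $\sL Q'=0$, and $e^{\tilde sy_1}Q'$ decays exponentially at both ends because $|\tilde s|<k$. Multiplying by this function and integrating gives $\hat v\int e^{\tilde sy_1}QQ'\,dy_1=0$, so $\hat v=0$. Then $e^{\tilde sy_1}(W'Q'-WQ'')$ is constant and tends to zero. Hence $W$ is a multiple of $Q'$, and $W(0)=0$ forces $W=0$. So $A$ is invertible, uniformly in $s$ by continuity. Lemma \ref{pert} applies with $\tau=0$.

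In \eqref{incr}, $A$ and $\mathcal N$ depend smoothly on $s$, and $\mathcal W$ has size $C\ve^{1/2}$. Subtracting \eqref{incr} for two speeds therefore gives $\|\mathcal W(s)-\mathcal W(s')\|_{5/2}\le C\ve^{1/2}|s-s'|$. Since $dv^0/ds\ge c$, the last assertion follows.
\end{proof}

Now let $Q$ be the profile of speed zero. For large $R$ define
\[
U_R^0(y)=\chi(y)U_n+(1-\chi(y))\,Q(|y|-R),
\]
where $\chi$ is a fixed radial cutoff, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$.

\begin{lem}\label{large}
There are $R_0$ and $\ve_0$ such that for all $R\ge R_0$ and $\ve\le\ve_0$ the equation $\sF=0$ has a radial solution $(U_R,v_R,0)$ with $U_R(R,0)=Q(0)$ and
\begin{equation}\label{UR}
\|U_R-U_R^0\|_{7/2}+|v_R-v_n|\le C(R^{-1}+\ve^{1/2}).
\end{equation}
It is unique in the sense of Lemma \ref{pert}, with $d_0$ independent of $R$ and $\ve$.
\end{lem}
\begin{proof}
We use (b) with $(U^0,v^0)=(U^0_R,v_n)$ and $y^0=(R,0)$. The residual is $c_0Q'(|y|-R)/|y|$ for $|y|\ge2$ and is exponentially small in $R$ elsewhere. So $\tau\le C/R$. As before, $A$ is Fredholm of index zero. It suffices to prove a lower bound for $A$ that is uniform for large $R$.

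Suppose there is none. By the Schauder estimates, there is then a sequence $R\to\infty$ with $\sup|W|+|\hat v|=1$ and $A(W,\hat v)\to0$. Translate by $(R,0)$ and pass to a subsequence. Since $W$ is radial, the limit is a bounded function of $y_1$. Together with the limit of $\hat v$, it lies in the kernel of the operator $A$ of Lemma \ref{front} for $s=0$. Hence $\hat v\to0$, and $W\to0$ uniformly on $\big||y|-R\big|\le T$ for each $T$. If $T$ is large, the coefficient of order zero in $\sL$ is at most $-c$ outside this annulus. The maximum principle then gives $\sup|W|\to0$, a contradiction.
\end{proof}

For the remaining spots we quote the following result. The case $\omega=0$ is due to Kwong \cite{Kw}. The case $\omega>0$ is, after a scaling, \cite[Theorem 2]{LR} with exponents $3$ and $2$.

\begin{thm}[\cite{Kw,LR}]\label{ground}
Let $0\le\omega<2/9$. The equation $\Delta u-u+u^2-\omega u^3=0$ in $\R^2$ has exactly one positive radial solution that tends to zero at infinity. The operator linearized at this solution has no nonzero radial null function in $L^2$.
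\end{thm}

\begin{lem}\label{small}
Let $\delta_1<|v_n|$, $v=-1$ and $s=0$. There is a continuous family $U^\delta\in C^{7/2}$, $0\le\delta\le\delta_1$, of positive radial decaying solutions of $\sF_0=0$. For small $\ve$ and every $\delta\in(0,\delta_1]$, the equation $\sF=0$ has a radial solution with $\|U-U^\delta\|_{7/2}\le C\ve^{1/2}$. If $\beta\ge2$, the same holds for some $\delta_1>0$.
\end{lem}
\begin{proof}
After scaling, $\sF_0=0$ is the equation of Theorem \ref{ground} with $\omega=\delta c_2/c_1^2$, and $\omega<2/9$ means $\delta<|v_n|$. The operator $\sL$ is a compact perturbation of $c_0\Delta-1$. Its bounded null functions decay exponentially, so it is invertible on the radial spaces.

The implicit function theorem continues each $U^\delta$ to nearby values of $\delta$. The nearby solutions are positive on a large disk, and $G<-\frac12$ outside it. So they are positive and decay, by the maximum principle. By uniqueness, $\delta\mapsto U^\delta$ is continuous. Hence $\sL^{-1}$ is bounded uniformly on $[0,\delta_1]$, and Lemma \ref{pert} applies in case (a). If $\beta\ge2$, we use only the continuation from $\delta=0$.
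\end{proof}

\section{Positive Densities}

The estimates obtained so far do not determine the sign of the densities where $U$ is small. Nor do they show that the total current is finite. Both facts come from a comparison principle. Let $\zeta(y)$ denote either $y_1$ or $\langle y\rangle$.

\begin{lem}\label{pos}
Given $M$ and $v_0>0$, there are $\tau_1,\kappa_1,C>0$ such that the following holds for each $\tau_2>0$ and all sufficiently small $\ve$. Let $(U,v,s)\in\cD_M$ solve $\sF=0$ with $v\le-v_0$. Suppose that for some $R_1$
\[
U\ge\tau_2\ \text{ where }\zeta\le R_1,\qquad |U|+|\Delta U|\le\tau_1\ \text{ where }\zeta>R_1,
\]
and that the first set is not empty. Then for $0<x\le1$
\[
0<n,\,p\le Ce^{-\kappa_1(\zeta-R_1)} .
\]
Neither the constants nor the threshold for $\ve$ depend on $R_1$.
\end{lem}
\begin{proof}
We regard $\vp$ as given. Then $(n,p)$ is annihilated by the three linear operators
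\begin{align*}
\sL_e(n,p)&=-\pa_x(\ve\pa_xn+En)-Hn-\ve\eta T_e[n],\\
\sL_i(n,p)&=\pa_x(Ep)-Hn+\ve\eta T_i[p],\\
\sL_b(n,p)&=(\ve\pa_xn+En-\gamma Ep)|_{x=1}.
\end{align*}

We first construct supersolutions. Let $\tau_0\in(0,1)$, and let $f(x)\ge\tau_0$ be continuous with $\int_0^1f\le2\tau_0$. For each $y$ solve the initial value problem
\begin{gather*}
\ve\pa_xN+EN=Z,\qquad -\pa_xZ=\pa_x(EP)=HN+\ve\eta f,\\
Z=1,\quad N=EP=\ve\eta\tau_0\quad\text{at }x=0 .
\end{gather*}
Write the first equation by means of $\cK$ and apply Gronwall's inequality. This shows that $(N,Z,P)$ differs from $(n^0,j^0,p^0)$ by at most $C\ve$ in $\cC^{5/2}$, with $C$ independent of $f$. In particular $Z\ge c$. So $N$ and $P$ have a positive lower bound, which may depend on $\ve$ and $\eta$.

If we drop $f$ and take $N=P=0$ at $x=0$, the solution has $Z=e^{-B}$ and $EP=1-e^{-B}$. By Gronwall's inequality again,
\[
\sL_b(N,P)\ge(1+\gamma)e^{-\Gamma}-\gamma-C\ve\eta\tau_0\ge\gamma(\ell-\Gamma)-C\ve\eta\tau_0 .
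\]
For small $\tau_1$ and $\ve$, \eqref{Gam} gives $\ell-\Gamma\ge\ell\ve\eta v_0/2$ where $\zeta>R_1$. We fix $\tau_0$ so small that $\sL_b(N,P)>0$ there.

Let $\omega(y)>0$ satisfy $|\nabla\omega|+|\Delta\omega|\le10\kappa_1\omega$. By \eqref{est2}, $|\Delta\vp|\le C(|\Delta U|+\ve^{1/2})$. The $y$-derivatives of $N$ and $P$ are $O(\ve)$. Hence
\[
\sL_e(\omega N,\omega P),\ \ \sL_i(\omega N,\omega P)\ \ge\ \ve\eta\,\omega\,\{f(x)-C(|\Delta U|+\kappa_1+\ve^{1/2})\}.
\]
We take $\tau_1$, $\kappa_1$ and $\ve$ so small that the right side is positive where $\zeta>R_1$. Next we choose $x_0\in(0,1)$ and $f$ so that it is also positive for all $y$ when $x\le x_0$. This is compatible with $\int_0^1f\le2\tau_0$ if $x_0$ is small in terms of $M$ and $\tau_0$. Thus $\omega(N,P)$ is a strict supersolution on
\[
\mathcal A=\{x\le x_0\}\cup\{\zeta>R_1\}.
\]

{\it Claim.} Let $(n',p')$ be bounded, with $\sL_e,\sL_i,\sL_b\ge0$ on $\mathcal A$. Suppose that $n',p'\ge0$ at $x=0$ and outside $\mathcal A$. Then $n',p'\ge0$ everywhere.

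To prove the claim, take $\omega=e^{\kappa_1\langle y\rangle}$. Let $t\ge0$ be the least number for which $(\hat n,\hat p)=(n',p')+t\omega(N,P)$ is nonnegative, and suppose that $t>0$. Since $\omega\to\infty$, one component vanishes at some point. This point lies in $\mathcal A$ and has $x>0$. There are three cases.
\begin{itemize}
\item If $\hat p=0$ there, then $\nabla\hat p=0$ and $\pa_x\hat p\le0$, so $\sL_i\le0$.
\item If $\hat n=0$ and $x<1$, then $\sL_e=-\ve\pa_x^2\hat n-\ve\eta\Delta\hat n\le0$.
\item If $\hat n=0$ and $x=1$, then $\pa_x\hat n\le0$, so $\sL_b\le0$.
\end{itemize}
Each case contradicts the strict inequalities for $\omega(N,P)$. This proves the claim.

Outside $\mathcal A$ we have $x>x_0$ and $U\ge\tau_2$. So $n,p>0$ there for small $\ve$, by \eqref{est1} and \eqref{est2}. The claim gives $n,p\ge0$ everywhere. The strong maximum principle gives $n>0$ for $0<x<1$, and Hopf's lemma together with \eqref{se} gives $n>0$ at $x=1$. Then $p>0$ for $x>0$, by integration along characteristics.

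Finally let $\omega=(1+e^{\kappa_1(\zeta-R_1)})^{-1}$. Outside $\mathcal A$ the functions $\omega N$ and $\omega P$ are at least $c$. The claim, applied to $C\omega(N,P)-(n,p)$, yields the upper bound.
\end{proof}

\begin{lem}\label{pos2}
For small $\ve$, and after increasing $R_0$, the solutions of Lemmas \ref{front}, \ref{large} and \ref{small} are positive. Their densities are bounded respectively by $Ce^{-\kappa_1y_1}$, $Ce^{-\kappa_1(|y|-R)}$ and $Ce^{-\kappa_1|y|}$, with $C$ independent of $R$.
\end{lem}
\begin{proof}
In each family $v$ stays below a negative constant, which determines $\tau_1$. The approximate solutions $Q$, $U_R^0$ and $U^\delta$ satisfy the hypotheses of Lemma \ref{pos} with $\tau_1/2$ and $2\tau_2$ in place of $\tau_1$ and $\tau_2$. Here we take $R_1=T$, $R+T$ and $T$ respectively, first choosing $T$ large and then $\tau_2$ small. Both choices are uniform within each family. The true solutions differ from the approximate ones by at most $C\ve^{1/2}$, or by $C(R^{-1}+\ve^{1/2})$, in $C^{7/2}$.
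\end{proof}

\section{Large Currents}

In this section $\ve$ is small but fixed. We identify the limits of translates of our solutions by means of the uniqueness in Lemma \ref{pert}.

\begin{lem}\label{closed}
Fix $\delta$. Every sequence of solutions of $\sF=0$ in $\cD_M$ has a subsequence along which $v$ and $s$ converge and $U,n,p,\vp,\psi$ converge locally uniformly. The limit of $(U,v,s)$ solves $\sF=0$, and the limit of $(n,p,\vp)$ is the solution attached to it by Lemma \ref{fixed}.
\end{lem}
\begin{proof}
The functions are bounded in $\cC^{7/2}$, and by \eqref{sys} their $x$-derivatives are bounded. So a subsequence converges locally uniformly, together with three $y$-derivatives, and the limit obeys the same bounds. We may pass to the limit in the transport equation \eqref{trans}. By the remark after Theorem \ref{mult}, we may also pass to the limit in the two multipliers. Thus the limit is the fixed point of Lemma \ref{fixed}, and it has $\sigma=0$.
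\end{proof}

\begin{lem}\label{ends}
The solutions of Lemma \ref{front} are fronts. Their planar limits lie on the arc of Lemma \ref{planar} and have $U=U_++O(\ve^{1/2})$. The solutions of Lemmas \ref{large} and \ref{small} are spots.
\end{lem}
\begin{proof}
Consider translates to points at which $y_1\to+\infty$, or $|y|\to\infty$ in the radial case. By Lemma \ref{pos2} every limit has $n=p=0$, and hence $\vp=0$.

Now let $v=v_\ve(s)$ and consider translates to points with $y_1\to-\infty$. Every limit solves $\sF=0$ and lies within $C\ve^{1/2}$ of the constant $U_+(v)$ in $C^{7/2}$. At this constant $\sL$ has constant coefficients, and the one of order zero is negative. By Lemma \ref{pert}(a) with $X^r=C^r$, there is only one solution near $U_+(v)$. It is invariant under translations, so it is constant. For constant $U$ the equation does not involve $s$, so Lemma \ref{planar} applies.
\end{proof}

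We define $V_n$ by \eqref{volt} with $\delta=1$ and $v=v_\ve(0)$. We let $\Psi_*$ be the front of speed zero and $J_n$ the current density of its planar limit.

\begin{lem}\label{limit}
As $R\to\infty$, we have $v_R\to v_\ve(0)$. The functions $n,p,\vp,\psi$ of the spot at $(x,y)$ differ from those of the standing front at $(x,|y|-R)$ by an amount that tends to zero uniformly. Moreover, $v_R$ and the total current are continuous on $[R_0,\infty)$.
\end{lem}
\begin{proof}
Translate $U_R$ by $(R,0)$ and apply Lemma \ref{closed} along any sequence $R\to\infty$. The limit depends only on $y_1$ and equals $Q(0)$ at the origin. By \eqref{UR}, it lies within $C\ve^{1/2}$ of $(Q,v_n)$ in $C^{7/2}\times\R$. By the uniqueness in Lemma \ref{front}, it is the standing front. This proves $v_R\to v_\ve(0)$, and also the convergence on sets where $|y|-R$ is bounded.

Along points with $|y|-R\to-\infty$, every limit of translates has voltage $v_\ve(0)$ and lies within $C\ve^{1/2}$ of $U_n$. As in Lemma \ref{ends}, it is the planar limit of the front. Along points with $|y|-R\to+\infty$, every limit is trivial by Lemma \ref{pos2}. In both cases the front has the same limit, so the convergence is uniform.

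If $R$ tends to a finite value, Lemma \ref{closed} and the uniqueness in Lemma \ref{large} show that the spots converge locally uniformly to the spot with that radius. The total currents converge because of the uniform exponential decay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) follows from Lemmas \ref{front} and \ref{ends}. For $\delta=1$, \eqref{est2} gives
\begin{equation}\label{Jphys}
J=\frac{k_iV_P}{L^3}(1+\gamma)(Ep)|_{x=1}=\frac{k_iV_P}{L^3}\{U+O(\ve^{1/2})\}.
\end{equation}
Together with \eqref{volt} and $v_\ve(0)=v_n+O(\ve^{1/2})$, this proves (iv).

By Lemma \ref{limit}, $J(y)\to J_n$ as $R-|y|\to\infty$. By Lemma \ref{pos2}, $J$ is bounded and decays exponentially in $|y|-R$, uniformly in $R$. So the integral of $J$ is $\pi R^2(J_n+o(1))$. Returning to the original unit of length, we obtain (iii).

To prove (ii), let $(U,v)$ be the solution of the local equation $\sF_0=0$ that Lemma \ref{pert} provides for $R=R_0$. It does not depend on $\ve$, it is not constant, and it decays by the maximum principle. Multiplying the radial equation by $U'$ and integrating, we find
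\[
0<c_0\int_0^\infty U'(t)^2\,\frac{dt}t=\int_0^{U(0)}uG(u,v)\,du=U(0)^2\Big\{\frac{v-v_n}2-\frac{c_2}4(U(0)-U_n)^2\Big\}.
\]
Thus $v=v_n+2\tau_3$ with $\tau_3>0$. By the last assertion of Lemma \ref{pert}, $v_{R_0}>v_n+\tau_3$ for small $\ve$. By Lemma \ref{limit} and the intermediate value theorem, the spots of Lemma \ref{large} realize every value of $bL(V_c-V_c^\dagger)$ in $(v_\ve(0),v_n+\tau_3]$. The spots of Lemma \ref{small} have $bL(V_c-V_c^\dagger)=-\delta$. With $\delta_1=|v_n|-\tau_3$ they realize every value in $[v_n+\tau_3,0)$. This proves (ii).

The statement for $\beta\ge2$ follows from the last sentence of Lemma \ref{small}, since Lemmas \ref{pos2} and \ref{ends} apply to those solutions without change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
On the arc of Lemma \ref{planar} the least value of $v$ is $v_m+O(\ve^{1/2})$. It is attained only where $U=U_m+O(\ve^{1/4})$. Since $v_n/v_m=8/9$ and $U_n/U_m=4/3$, assertion (i) follows from \eqref{volt}, \eqref{Jphys} and Lemma \ref{ends}. For (ii) we apply Lemmas \ref{front} and \ref{ends} to the speeds for which $\vartheta/2\le v^0(s)/v_m\le1-\vartheta/2$, and invert the increasing function $v_\ve$.
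\end{proof}

\appendix
\section{The Sparking Voltage}

\begin{lem}
For small $\ve$ the sparking voltage exists and equals $V_P\la_0$, where $\la_0=1+O(\ve)$. Furthermore, $\Gamma=\ell$ at $E=\la_0$, $w^0=1-e^{-x/\ve}+O(\ve)$, and \eqref{kernel2} holds.
\end{lem}
\begin{proof}
Let $0<\la\le2$, and let $w$ solve \eqref{ric} with $E=\la$ and $H=h(\la)$. Then $W=\la w$ satisfies
\[
\ve W'=\la\{1-W+\ve\la^{-1}\alpha(\la)W^2\},\qquad W(0)=0 .
\]
Since $\alpha(\la)/\la$ is bounded, comparison gives $1-e^{-\la x/\ve}\le W\le1+C\ve$. So $\Gamma=\alpha(\la)\int_0^1W$ is continuous in $\la$ and satisfies
\[
\alpha(\la)(1-\ve/\la)\le\Gamma\le\alpha(\la)(1+C\ve).
\]
The function $\alpha$ is increasing, with $\alpha(1)=\ell$ and $\alpha'(1)>0$. Hence $\Gamma=\ell$ has a least positive root $\la_0$, and $\la_0=1+O(\ve)$.

At the voltage $V_P\la$, the solutions of the linearized planar equations that satisfy the anode conditions have densities proportional to
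\[
n=we^{-B},\qquad p=(1-e^{-B})/\la,\qquad\text{with }j=e^{-B}.
\]
The cathode condition $j(1)=\gamma\la p(1)$ holds if and only if $\Gamma=\ell$. So $V_c^\dagger=V_P\la_0$. By \cite[Lemma 3.2]{SS2}, this is the first root of the sparking function of that paper. The formula $w^0=\cK[1-(\la_0-1)w^0+\ve h_0(w^0)^2]$ gives the expansion of $w^0$, and \eqref{kernel2} follows.
\end{proof}

\section{The Sign of $c_1$}

\begin{lem}
If $\gamma\le1$ and $\mu\le1/5$, then $c_1>0$ for every $\beta>0$.
\end{lem}
\begin{proof}
Since $\psi_0$ has mean zero,
\[
\psi_0(1)=\int_0^1x\,\psi_0'\,dx,\qquad -\psi_0(0)=\int_0^1(1-x)\,\psi_0'\,dx .
\]
The first integral exceeds the second because $\psi_0'$ is increasing. The second equals $\frac12-(1+\mu)\int_0^1(1-x)e^{-\ell x}dx$. For $\ell\ge\log2$ the last integral is at most $(\log2-\frac12)/(\log2)^2<0.41$, and $1.2\times0.41<\frac12$. So both $\psi_0(1)$ and $-\psi_0(0)$ are positive.
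\end{proof}

\end{document}
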